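\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\calM}{\mathcal M}
\newcommand{\calF}{\mathcal F}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calR}{\mathcal R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Sr}{\mathcal S}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A Weyl law for polynomial bidisc submodules]
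{Puiseux Branches, Schatten Thresholds, and a Weyl Law for Polynomial Bidisc Submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\calM$ be the submodule of $H^2(\D^2)$ generated by an arbitrary non-zero
polynomial ideal, with greatest common divisor $p$. From the Puiseux
expansions of the curve $p=0$ at points of the torus we define a rational
number $\tau\in[0,1]$. If $\tau>0$, the singular values of the
cross-commutator and of the product of the wandering projections are
asymptotic to $Wn^{-1/\tau}$ with $0<W<\infty$, and the core eigenvalues are
asymptotic to $\pm Wn^{-1/\tau}$. If $\tau=0$, all of them are
$O(e^{-c\sqrt n})$. Nothing is assumed about homogeneity, smoothness or
multiplicities. This extends the Schatten criterion of Lu and Zu from
homogeneous principal submodules to all polynomial submodules and solves
their threshold problem, including the endpoint. The core operator is always
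of weak trace class, and it is of trace class exactly when the zeros of $p$
in $\D^2$ accumulate at only finitely many points of $\T^2$.
\end{abstract}

\maketitle

\section{Introduction}

A submodule $\calM$ of $H^2(\D^2)$ carries two commuting isometries $R_z$ and
$R_w$, the restrictions of the coordinate multiplications. Denote by $P_z$
and $P_w$ the projections onto the wandering spaces $E_z=\calM\ominus z\calM$
and $E_w=\calM\ominus w\calM$. The deviation of $\calM$ from Beurling form is
recorded by $P_zP_w$, by the cross-commutator and by the core operator of Guo
and Yang \cite{GY}:
\[
 X_{\calM}=[R_z^*,R_w],\qquad C_{\calM}=P_z-R_wP_zR_w^*.
\]
Yang \cite{Y1,Y2} showed that these operators are Hilbert--Schmidt when
$\calM$ is generated by polynomials.

For a homogeneous polynomial $p$, Lu and Zu \cite[Theorem~1.1]{LZ} expressed
the singular values of all three operators on $[p]$ through the Verblunsky
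coefficients $\alpha_n$ of the weight $|p(\zeta,1)|^2$. They concluded that
$C_{[p]}$ lies in the Schatten class $\Sr_r$ if and only if
$(\alpha_n)\in\ell^r$. For a general polynomial they asked for a geometric
formula for $\inf\{r:C_{[p]}\in\Sr_r\}$, and for the weak Schatten behaviour
at this endpoint \cite[Problem~11.3]{LZ}.

Two later papers are close to this question. Luo, Yang and Zu \cite{LYZ}
proved that every principal submodule is Hilbert--Schmidt, extended the
determinant formula of \cite{LZ} to such submodules, and found a submodule
with two generators that is not Hilbert--Schmidt. These results concern the
exponent $r=2$. Guo, Wang and Zhu \cite[Theorem~1.7]{GWZ} obtained the bound
$O(1/n)$ for the defects and commutators of the compressed shifts when the
zero set is a distinguished variety. By \cite[Lemma~6.1]{LZ}, this gives
$s_n(X_{\calM})=O(1/n)$ in that case.

We find the threshold for every polynomial ideal, together with the leading
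term of the singular values whenever the threshold is positive. Write
$z=e^{ix}$ and $w=e^{iy}$. A \emph{half-branch} of $p$ at a real point
$(x_0,y_0)$ consists of a sign $\varsigma=\pm1$ and a convergent Puiseux
series $\psi$ with $\psi(0)=0$ such that
\[
 p\bigl(e^{i(x_0+\varsigma s)},e^{i(y_0+\varsigma\psi(s))}\bigr)=0
 \qquad\text{for small }s>0.
\]
Call it \emph{ascending} if the leading coefficient of $\psi$ is real and
positive. In that case define $a>0$ and $\kappa\in(0,\infty]$ by
\begin{equation}\label{eq:branch}
 \psi(s)\sim c_1s^a,\qquad |\Im\psi(s)|\sim c_2s^{a+\kappa}
 \qquad(c_1,c_2>0),
\end{equation}
with $\kappa=\infty$ if $\psi$ is real. The \emph{index} of the half-branch
is $(1+a)/(2\kappa)$. Put
\begin{equation}\label{eq:tau}
 \beta=\beta(p)=\min_{\text{ascending}}\frac{1+a}{2\kappa},
 \qquad \tau=\tau(p)=\frac1{1+\beta},
\end{equation}
where $\min\emptyset=\infty$. Only finitely many half-branches are non-real
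(modulo $2\pi$), so the minimum exists. Half-branches attaining it are called
\emph{extremal}. Let $\lambda_n^\pm(C)$ be the positive eigenvalues of
$\pm C$ in decreasing order, padded with zeros.

\begin{theorem}[Weyl law]\label{thm:main}
Let $\mathcal I\subset\C[z,w]$ be a non-zero ideal with greatest common
divisor $p$, and let $\calM=[\mathcal I]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\tau>0$, there is a constant $W=W(p)\in(0,\infty)$ such that
\[
 s_n(P_zP_w)\sim s_n(X_{\calM})\sim\lambda_n^+(C_{\calM})
 \sim\lambda_n^-(C_{\calM})\sim Wn^{-1/\tau}.
\]
\item If $\tau=0$, these four sequences are $O(e^{-c\sqrt n})$ for some $c>0$.
\end{enumerate}
In particular, for every $r>0$,
\[
 C_{\calM}\in\Sr_r\quad\Longleftrightarrow\quad r>\tau(p),
\]
and $C_{\calM}\in\Sr_{\tau,\infty}\setminus\Sr_\tau$ whenever $\tau>0$. The
same holds for $X_{\calM}$ and $P_zP_w$.
\end{theorem}

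\begin{corollary}[Trace class and possible thresholds]\label{cor:trace}
The core operator of $[\mathcal I]$ always belongs to $\Sr_{1,\infty}$. It
belongs to $\Sr_1$ if and only if $\overline{Z(p)\cap\D^2}\cap\T^2$ is
finite. The values taken by $\tau$ are exactly the rational numbers in
$[0,1]$.
\end{corollary}

The constant $W$ is evaluated in Section~\ref{sec:examples} when the extremal
branches do not overlap. For instance,
\begin{equation}\label{eq:example}
 s_n\bigl(X_{[2w-z-1]}\bigr)\sim
 \frac{\mathrm B(\frac14,\frac14)^2}{\sqrt2\,\pi^2}\,\frac1{n^2},
\end{equation}
where $\mathrm B$ is the beta function. For overlapping branches we prove
that $W$ exists and is positive, but give no closed form. We do not claim
that the rate in (ii) is optimal.

Section~\ref{sec:edge} reduces the theorem to the cross-Gram operator of
\cite[Section~10]{LZ}. Section~\ref{sec:upper} proves the upper bounds by a
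pseudoanalytic extension in the sense of Dyn'kin \cite{Dy}.
Sections~\ref{sec:model} and~\ref{sec:packets} show that a magnified extremal
branch is described by a continuous version of the homogeneous model, in the
spirit of Krein systems \cite{De}. Section~\ref{sec:weyl} obtains the
asymptotics by the method of moments. Reading analytic exponents from Puiseux
expansions at the torus follows Bickel, Pascoe and Sola \cite{BPS}, who
introduced contact order for rational inner functions.

Normalized Haar measure is denoted by $m$, and inner products are
conjugate-linear in the second entry. We write $n(s;A)$ for the number of
singular values of $A$ exceeding $s$. Implicit constants may depend on $p$.

\section{The edge operator and the roots of the generator}\label{sec:edge}

We have $\mathcal I=p\mathcal I_0$, where $\mathcal I_0$ has a finite zero
set and hence finite codimension. So $P_{[p]}-P_{[\mathcal I]}$ has finite
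rank. Our three operators are polynomials in $P_{\calM}$, the ambient shifts
and their adjoints. Passing from $[\mathcal I]$ to $[p]$ therefore changes
them by finite rank, which does not affect Theorem~\ref{thm:main}. A factor
of $p$ depending on one variable multiplies the submodule by its inner part.
It changes neither the unitary equivalence class of $(R_z,R_w)$ nor $\beta$.
Constant $p$ is trivial. From now on,
\begin{center}
$\calM=[p]$, where $p$ has bidegree $(d_1,d_2)$, $d_1,d_2\geq1$, and no
one-variable factor.
\end{center}
Put $\Gamma=P_w|_{E_z}:E_z\to E_w$. It has the same non-zero singular values
as $P_zP_w$.

\begin{lemma}[Edge coordinates]\label{lem:G}
The map $G(ph)=h(\cdot,0)$, $h\in\C[z,w]$, extends to a bounded operator
$\calM\to H^2(\T)$ vanishing on $w\calM$. Its restriction to $E_w$ is
invertible, with inverse $Jk=P_w(pk)$. Moreover $\Gamma=JG_0$, where
$G_0=G|_{E_z}$.
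\end{lemma}

\begin{proof}
The Mahler measure $\mathfrak M(p(z,\cdot))$ is at least $2^{-d_2}$ times the
modulus of each coefficient of $p(z,\cdot)$. It is therefore bounded below
for $z\in\T$. Jensen's inequality gives
$\mathfrak M(p(z,\cdot))|h(z,0)|\leq\|(ph)(z,\cdot)\|_2$, so $G$ is bounded.
By continuity, $G(w\calM)=0$, $G(pk)=k$, and $f-pGf\in w\calM$ for
$f\in\calM$. Thus $GJ=I$ and $JG=P_w$.
\end{proof}

The next relations are known \cite{Y2,LZ,LYZ}; we recall the short argument.

\begin{lemma}[Comparison of the three operators]\label{lem:three}
Suppose that $\Gamma$ is compact. Then $s_{n+1}(\Gamma)=s_n(X_{\calM})$.
Apart from one eigenvalue of modulus one, the non-zero eigenvalues of
$C_{\calM}$ are the non-zero numbers $\pm s_n(X_{\calM})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:G} with the variables exchanged, $F=P_zR_w|_{E_z}$ is
similar to the unilateral shift. Hence it is bounded below and has a
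one-dimensional cokernel. We have $F^*=R_w^*|_{E_z}$ and
$X_{\calM}=R_z^*R_wP_z$, so
\[
 I-FF^*=\Gamma^*\Gamma,\qquad I-F^*F=X_{\calM}^*X_{\calM}|_{E_z}.
\]
This gives the first assertion and $\|X_{\calM}\|<1$. Let $P'$ be the
projection onto $wE_z$. Then $C_{\calM}=P_z-P'$ and
\[
 C_{\calM}^2=P_z(I-P')P_z+(I-P_z)P'(I-P_z).
\]
The summands have the non-zero eigenvalues of $I-FF^*$ and $I-F^*F$,
respectively. Finally, the eigenvalues in $(-1,1)$ of a difference of two
projections are symmetric about zero, with multiplicity \cite{Ha}.
\end{proof}

Let $\widetilde p(z,w)=z^{d_1}w^{d_2}\overline{p(1/\bar z,1/\bar w)}$.

\begin{lemma}[Slices of wandering vectors]\label{lem:slice}
If $f,g\in E_z$, then
\begin{equation}\label{eq:slice}
 \langle g(z,\cdot),f(z,\cdot)\rangle_{L^2(\T)}=\langle g,f\rangle
 \qquad\text{for a.e. }z\in\T.
\end{equation}
Also $\widetilde pf=A+B$, where $A,B\in H^2(\D^2)$, $A$ is a polynomial of
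degree at most $d_1$ in $z$, and $B$ is a polynomial of degree less than
$d_2$ in $w$.
\end{lemma}

\begin{proof}
The first statement holds because $\langle z^lg,f\rangle=0$ for $l\neq0$.
Since $f\perp zp\,\C[z,w]$, the coefficient of $z^jw^l$ in $\widetilde pf$
vanishes when $j>d_1$ and $l\geq d_2$. This is the second statement.
\end{proof}

Fix a real $x_0$ and consider $x=x_0+s$ with $s>0$ small. Intervals to the
left of $x_0$ are treated throughout by passing to
$\overline{p(\bar z,\bar w)}$. The roots $w_1(x),\ldots,w_{d_2}(x)$ of
$p(e^{ix},\cdot)$, listed with multiplicity, are non-constant convergent
Puiseux series in $s$, possibly with poles. Each $|w_j|^2-1$ has constant
sign or vanishes identically. Put
\[
 \omega_j=w_j\quad\text{if }|w_j|\leq1,\qquad
 \omega_j=1/\overline{w_j}\quad\text{if }|w_j|>1.
\]
Continue these bounded Puiseux series to complex $s$ in a sector, and set
$\omega_j^*(x)=\overline{\omega_j(\bar x)}$. The roots with
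$|\omega_j(x_0)|=1$ are the half-branches over this interval.

If a set $\calJ$ of indices contains every $j$ with $|\omega_j(x_0)|<1$, then
for real $x$
\begin{equation}\label{eq:factor}
 p(e^{ix},w)=\lambda_{\calJ}(x)\,b_{\calJ,x}(w)
 \prod_{j\in\calJ}\bigl(1-\omega_j^*(x)w\bigr)
 \prod_{j\notin\calJ}\bigl(w-w_j(x)\bigr).
\end{equation}
Here $b_{\calJ,x}$ is the product of the factors $(w-w_j)/(1-\overline{w_j}w)$
with $j\in\calJ$ and $|w_j|<1$. The Puiseux series $\lambda_{\calJ}$ has a
finite non-zero value at $x_0$, because both $p(e^{ix},\cdot)$ and the product
of the other factors tend to non-zero polynomials.

Let $\calJ$ consist of all indices, and put
\[
 Q(x,w)=\prod_j\bigl(w-\omega_j(x)\bigr),\qquad
 \lambda_*(x)=e^{id_1x}\lambda_{\calJ}(x)\overline{\lambda_{\calJ}(\bar x)}.
\]
For real $x$ and $w\in\T$, \eqref{eq:factor} gives $|\widetilde p|\asymp|Q|$
and $\widetilde pp/Q=\lambda_*\prod_j(1-\omega_j^*w)$. Hence
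\begin{equation}\label{eq:Gint}
 Gf(e^{ix})=\frac1{\lambda_*(x)}\int_\T
 \frac{(\widetilde pf)(e^{ix},w)}{Q(x,w)}\dd m(w)\qquad\text{a.e.},
\end{equation}
first for $f\in p\,\C[z,w]$ and then, by continuity, for all $f\in\calM$.

\section{Pseudoanalytic extension and upper bounds}\label{sec:upper}

For an ascending root with exponents $a_j,\kappa_j$, put
$\delta_j(s)=cs^{1+\kappa_j}$, with $\delta_j=0$ if $\kappa_j=\infty$.

\begin{proposition}[Domination by a measure]\label{prop:dom}
Given $x_0$, let $c,s_0>0$ be sufficiently small, and let
$\mathcal T=\{(s,r):0<r<c\min(s,s_0-s)\}$. Let $\nu$ be the sum of arc length
on the two slanted sides of $\mathcal T$ and the measures
\[
 \dd\nu_j=\mathbf 1_{\mathcal T\cap\{r>\delta_j(s)\}}\,
 s^{(a_j-1)/2}r^{-1/2}\dd s\dd r,\qquad j\text{ ascending}.
\]
Then, for $f\in E_z$ and $k\in\C[z]$,
\[
 \Bigl|\int_{x_0}^{x_0+s_0}Gf(e^{ix})\overline{k(e^{ix})}\dd x\Bigr|
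 \lesssim\|f\|\int\bigl|k(e^{i(x_0+s+ir)})\bigr|\dd\nu(s,r).
\]
\end{proposition}

\begin{proof}
Take $x_0=0$ and $\|f\|=1$. For $x=s-ir$ with $(s,r)\in\overline{\mathcal T}$
and $r>0$, define
\[
 \omega_j^\sharp(x)=\omega_j(s+ih_j),\qquad
 h_j=\begin{cases}|r-\delta_j(s)|-\delta_j(s),&j\text{ ascending},\\
 -r,&\text{otherwise}.\end{cases}
\]
Thus $\omega_j^\sharp=\omega_j$ unless $j$ is ascending and $r>\delta_j(s)$.
For every $j$ there is $a_j>0$ such that $|\omega_j'|\asymp v_j:=s^{a_j-1}$
on the disc of radius $s/2$ about $s$. We claim that, for real $s'$ with
$|s'-s|\leq r$,
\begin{equation}\label{eq:sharp}
 |\omega_j(s')-\omega_j^\sharp(x)|\lesssim v_jr
 \lesssim1-|\omega_j^\sharp(x)|,\qquad
 |\nabla\omega_j^\sharp|\lesssim v_j.
\end{equation}

Since $|h_j|\leq r$ and $h_j$ is Lipschitz, only the middle inequality needs
proof. It is clear if $|\omega_j(0)|<1$. Otherwise
$\omega_j=e^{i(y_0+\psi)}$, where $\psi(s)\sim\gamma s^{a_j}$ is the
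half-branch or its conjugate and $\Im\psi(s)\geq0$. If $\gamma\notin\R$, then
$\Im\psi\gtrsim s^{a_j}$ in a narrow sector. If $\gamma\in\R$, then
$\gamma^{-1}\Re\psi'\asymp v_j$ in such a sector, and
\[
 \Im\psi(s+ih)=\Im\psi(s)+\int_0^h\Re\psi'(s+ih')\dd h'.
\]
For $\gamma<0$ and $h=-r$ this is $\gtrsim v_jr$. For $\gamma>0$ we have
$h_j\geq-\delta_j$ and $\Im\psi(s)\gtrsim v_j\delta_j/c$. So for small $c$,
\[
 \Im\psi(s+ih_j)\gtrsim v_j\bigl(\delta_j+\max(h_j,0)\bigr)\geq v_jr/2.
\]
This proves \eqref{eq:sharp}.

With $A$ from Lemma~\ref{lem:slice} and $Q^\sharp=\prod_j(w-\omega_j^\sharp)$,
define the locally Lipschitz function
\[
 \Psi(x)=\frac1{\lambda_*(x)}\int_\T\frac{A(e^{ix},w)}{Q^\sharp(x,w)}\dd m(w).
\]
Choose $d_1+1$ nodes $s_l\in[s-r,s+r]$ at mutual distances $\gtrsim r$,
avoiding the null set on which Lemma~\ref{lem:slice} fails for the slices of
$f$. Lagrange interpolation gives
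$A(e^{ix},\cdot)=\sum_l\ell_lA(e^{is_l},\cdot)$, with $|\ell_l|\lesssim1$ and
$\sum\ell_l=1$. Let $Q_1$ be $Q^\sharp$ or $(w-\omega_j^\sharp)Q^\sharp$. Its
zeros lie in $\D$ and its degree exceeds $\deg_wB$, so
$\int B(e^{is_l},w)Q_1^{-1}\dd m(w)=0$. Consequently
\begin{equation}\label{eq:lagrange}
 \int_\T\frac{A(e^{ix},w)}{Q_1(x,w)}\dd m(w)
 =\sum_l\ell_l\int_\T f(e^{is_l},w)
 \frac{\widetilde p(e^{is_l},w)}{Q_1(x,w)}\dd m(w).
\end{equation}
By \eqref{eq:sharp}, $|\widetilde p(e^{is_l},w)|\lesssim|Q^\sharp(x,w)|$ on
$\T$, and $\|(w-\omega_j^\sharp)^{-1}\|_2\lesssim(v_jr)^{-1/2}$. The slices
of $f$ have norm one. Differentiating the definition of $\Psi$ and then using
\eqref{eq:lagrange}, we obtain
\[
 |\Psi|\lesssim1,\qquad
 |\bar\partial\Psi|\lesssim\sum_{j\text{ ascending}}
 \mathbf 1_{\{r>\delta_j(s)\}}(v_j/r)^{1/2}.
\]

At a Lebesgue point $s$ of the $L^2(\T)$-valued function $f(e^{is},\cdot)$,
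the nodes can be chosen so that $f(e^{is_l},\cdot)\to f(e^{is},\cdot)$ as
$r\to0$. Bounded convergence in \eqref{eq:lagrange}, together with
\eqref{eq:Gint}, gives $\Psi(s-ir)\to Gf(e^{is})$. Now apply Stokes' formula
to $\Psi(x)\overline{k(e^{i\bar x})}\dd x$ on $\mathcal T\cap\{r>r_0\}$, and
let $r_0\to0$.
\end{proof}

By compactness (Cousin's lemma), the circle splits into finitely many
intervals of this kind and their mirror images. If $\nu$ now denotes the sum
of the resulting measures, transported to $\D$, then
\begin{equation}\label{eq:dom}
 \|G_0^*k\|\lesssim\int_\D|k|\dd\nu.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Here $\nu$ is comparable to arc length on finitely many non-tangential arcs.
Since $|k(z)|\leq\|k\|(1-|z|)^{-1/2}$, inequality \eqref{eq:dom} extends to
all $k\in H^2$. Given an integer $L$, cut each arc into an end piece of length
$O(2^{-L})$ and $O(L)$ pieces of pseudohyperbolic diameter at most $1/2$.
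Require $k$ to vanish to order $L$ at one point of each of the latter pieces.
These are $O(L^2)$ linear conditions, and they improve the pointwise bound on
those pieces by the factor $2^{-L}$. Hence
$\|G_0^*k\|\lesssim2^{-L/2}\|k\|$ on a subspace of codimension $O(L^2)$.
Lemmas~\ref{lem:G} and~\ref{lem:three} finish the proof.
\end{proof}

Until the end of Section~\ref{sec:weyl} we assume $\beta<\infty$. Let $N$ be
a large real parameter, and put
\[
 \sigma=N^{-1-\beta}=N^{-1/\tau}.
\]
The singular values of size $\sigma$ will come from finitely many rescaled
intervals, which we call \emph{$x$-sheets}.
\begin{itemize}
\item If $\beta>0$, there is one sheet for each distinct triple
$(e^{ix_0},\varsigma,\kappa)$ arising from an extremal half-branch. It is the
half-line $\varsigma X>0$. Its compact subsets are placed on the circle by
$x=x_0+\eps X$, where $\eps=N^{-1/\kappa}$.
\item If $\beta=0$, the sheets are the arcs complementary to a finite set
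$\Sigma\neq\emptyset$, with $\eps=1$ and $X=x$. We choose $\Sigma$ so that on
each sheet the roots and their derivatives are analytic and zero-free, each
root is unimodular everywhere or nowhere, and two roots agree everywhere or
nowhere.
\end{itemize}
The $y$-sheets are defined symmetrically, using a finite set $\Sigma'$ if
$\beta=0$. In that case we also put into $\Sigma$ the finitely many $x$ for
which $p(e^{ix},e^{iy})=0$ with some $y\in\Sigma'$.

For $\theta\in C_c^\infty(\R)$ write
$\check\theta(u)=\int\theta(\xi)e^{i\xi u}\dd\xi$. The \emph{packet} with
centre $x$, scale $t\leq1$ and profile $\theta\in C_c^\infty(0,\infty)$ is the
polynomial
\[
 k_{x,t,\theta}(e^{ix'})=t^{1/2}\sum_l\theta(tl)e^{il(x'-x)}.
\]
By Poisson summation it is the periodization of
$t^{-1/2}\check\theta((x'-x)/t)$. So for every $L$,
\begin{equation}\label{eq:packet}
 |k_{x,t,\theta}(e^{ix'})|\lesssim t^{-1/2}(1+|x'-x|/t)^{-L},
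 \qquad\Im x'\geq0,
\end{equation}
with distances taken modulo $2\pi$. This is uniform for $\theta$ in a bounded
subset of $C_c^\infty(0,\infty)$.

Fix a real profile $\theta_0$ supported in $[\frac12,2]$ with
$\sum_{j\in\mathbb Z}\theta_0(2^j\xi)^2=\frac12$ for $\xi>0$. By the discrete
Parseval identity,
\[
 \calF=\{k_{x,t,\theta_0}:\ t=1,\tfrac12,\tfrac14,\ldots,\quad
 x\in\pi t\mathbb Z/2\pi\mathbb Z\}
\]
is a Parseval frame of $zH^2(\T)$. Let $\calF_R$ consist of those elements for
which, on some sheet, $R^{-1}\leq Nt/\eps\leq R$, and the centre has a
coordinate $X$ with $|X|\leq R$ at distance at least $1/R$ from the ends of
the sheet. For fixed $R$ this set has $O(N)$ elements.

\begin{proposition}[Concentration on the sheets]\label{prop:frame}
Put $\mu_N(k)=\min(1,\sigma^{-2}\|G_0^*k\|^2)$. Then
\[
 \sum_{k\in\calF}\mu_N(k)\lesssim N,\qquad
 \lim_{R\to\infty}\limsup_{N\to\infty}\frac1N
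 \sum_{k\in\calF\setminus\calF_R}\mu_N(k)=0.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:dom} we may treat each summand of $\nu$ separately. Let $x_0$ be
the real endpoint of the slanted side, or the base point of $\nu_j$. For
$k=k_{x,t,\theta_0}$ let $D$ be the least power of two that is at least
$t+|x-x_0|$, and put $H=D/t$. Each dyadic pair $(D,H)$ occurs for $O(H)$
frame elements.

A disc about $x$ of radius $\rho\geq|x-x_0|/2$ has mass $O(\rho)$. A slanted
side stays at distance $\gtrsim|x-x_0|$ from $x$. For
$t\leq\rho<|x-x_0|/2$, the $\nu_j$-mass of the disc is
$O(D^{(a_j-1)/2}\rho^{3/2})$. It is zero unless
$\rho\gtrsim D^{1+\kappa_j}$ and $x$ lies on the same side of $x_0$ as the
half-branch. Here and below $D^\infty$ means $0$. Summing \eqref{eq:packet}
over dyadic annuli, we bound $\int|k|\dd\nu$ by finitely many terms
\[
 D^{1/2}H^{-L}\qquad\text{and}\qquad
 D^{(1+a_j)/2}H^{-1}(1+HD^{\kappa_j})^{-L},
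\]
with $L$ arbitrary. The second kind occurs only on the side of the
half-branch. Let $\beta_j\geq\beta$ be its index. Each term is
$O(H^{-1-\beta}\varpi)$, where
\[
 \varpi=\begin{cases}
 D^{1/2}H^{-1}&\text{for the first kind},\\
 D^{1/2}&\text{if }\kappa_j=\infty,\\
 H^{\beta-\beta_j}\min\bigl(HD^{\kappa_j},(HD^{\kappa_j})^{-1}\bigr)^{\beta_j}
 &\text{if }\kappa_j<\infty.
 \end{cases}
\]
In every case $\sum_D\varpi^{\tau/2}\lesssim1$, uniformly in $H$. Because
$\min(1,u^2)\leq\min(u^{\tau/2},u^{2\tau})$, the pair $(D,H)$ contributes at
most a constant times
\begin{equation}\label{eq:cell}
 N\min(H/N,N/H)^{1/2}\,\varpi^{\tau/2}.
\end{equation}
Summation gives the first assertion.

For the second, \eqref{eq:cell} lets us restrict to $H\asymp N$ at the cost
of an arbitrarily small multiple of $N$. Terms of the first kind, and terms
with $\beta_j>\beta$, then contribute $o(N)$. If $\beta_j=\beta>0$, we may
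likewise restrict to $HD^{\kappa_j}\asymp1$. The remaining elements lie in
$\calF_R$ for large $R$. If $\beta_j=\beta=0$, we may restrict to $D\asymp1$,
so that $t\asymp1/N$. Only $O(1+N/R)$ such elements lie outside $\calF_R$.
\end{proof}

Define $\Delta(A)=\inf_{A_1}(\operatorname{rank}A_1+\|A-A_1\|_{\HS}^2)$. Then
\begin{equation}\label{eq:Delta}
\begin{gathered}
 \Delta(A+B)\leq2\Delta(A)+2\Delta(B),\qquad
 \Delta(BA)\leq\max(1,\|B\|^2)\Delta(A),\\
 n(s;A)\leq s^{-2}\Delta(A)\qquad(0<s\leq1).
\end{gathered}
\end{equation}
Let $S$ be the synthesis operator of a subfamily of $\calF$; it is a
contraction. Separating the rows of $\sigma^{-1}S^*G_0$ that have norm greater
than one shows that $\Delta(\sigma^{-1}S^*G_0)$ is at most the sum of $\mu_N$
over the subfamily. In particular $n(\sigma;G_0)\lesssim N$, that is,
\begin{equation}\label{eq:upper}
 s_n(\Gamma)\asymp s_n(G_0)\lesssim n^{-1/\tau}.
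\end{equation}

\section{A translation-invariant model}\label{sec:model}

This section concerns the generator $q(u-v)$ on the product $\C_+^2$ of two
upper half-planes, where $q$ is monic of degree $d\geq1$. Let $\mathcal N$ be
the span of the functions $\eta^le^{-i\bar\gamma\eta}$, where $q(\gamma)=0$
and $l$ is less than the multiplicity of $\gamma$. For $\xi>0$ let $P_\xi$ be
the orthogonal projection of $L^2(0,\xi)$ onto $\mathcal N$, with kernel
$K_\xi$. The role of the Verblunsky sequence is played by
\[
 \alpha_q(\xi)=K_\xi(0,\xi).
\]
Since $\mathcal N$ is the solution space of a differential equation with
constant coefficients, $\alpha_q(\xi)$ is smooth in $\xi$ and in the
coefficients of $q$. Using Legendre polynomials in the first case, one finds
\begin{equation}\label{eq:alpha}
 \alpha_q(\xi)=\frac{(-1)^{d-1}d}{\xi}\quad\text{if }q(s)=s^d,\qquad
 \alpha_q(\xi)=\frac{\delta}{\sinh\delta\xi}\quad\text{if }q(s)=s\pm i\delta.
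\end{equation}
Dilating $(0,\xi)$ to $(0,1)$ multiplies the zeros of $q$ by $\xi$. Hence
$\xi\alpha_q(\xi)\to(-1)^{d-1}d$ as $\xi\to0$, and $\alpha_q\not\equiv0$ for
every $q$.

Write $L^1L^2=L^1(\R_u;L^2(\R_v))$, and pair it with $L^\infty L^2$ by means of
$\dd u\dd v/4\pi^2$. The spectrum of a function is the support of its Fourier
transform. A function in $L^\infty L^2$ has spectrum in $[0,\infty)^2$ exactly
when its Poisson integral is holomorphic on $\C_+^2$, and we then identify the
two. Fix $\varrho\in C_c^\infty(\R)$ with $\varrho(0)=1$.

\begin{lemma}[Transfer between the two edges]\label{lem:model}
Let $F\in L^\infty L^2$ have spectrum in $[0,\infty)^2$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F(u,v)/q(u-v)$ is holomorphic on $\C_+^2$;
\item $\langle q(u-v)\Xi,F\rangle=0$ for every Schwartz function $\Xi$ with
spectrum in $(0,\infty)^2$.
\end{enumerate}
Then, for each $\theta\in C_c^\infty(0,\infty)$, the limit
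\[
 \ell(\theta)=\lim_{R\to\infty}
 \bigl\langle R^{-1}\check\varrho(u/R)\check\theta(v),F\bigr\rangle
\]
exists. If $g(v)=\prod_{j=1}^d(v_j-v)^{-1}$ with $\Im v_j<0$, then
\begin{equation}\label{eq:transfer}
 \bigl\langle\check\theta(u)\bigl(1-q(u-v)g(v)\bigr),F\bigr\rangle
 =-\ell(\alpha_q\theta).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\zeta=\check\theta_1$ with $\theta_1\in C_c^\infty(0,\infty)$ and
$\zeta(0)=1$. Multiplying by $\zeta(\delta u)\zeta(\delta v)$, or by its
conjugate, and letting $\delta\to0$ gives two facts. First, (b) remains true
if $\Xi$ has polynomially bounded derivatives of all orders, its spectrum lies
in $[0,\infty)^2$, and $q\Xi\in L^1L^2$. Second, if $E\in L^1L^2$ has compact
spectrum, then $\langle E,F\rangle$ depends only on the restriction of its
Fourier transform to $[0,\infty)^2$.

Write
\[
 \check a(u,v)=\iint a(\xi,\eta)e^{i\eta u+i(\xi-\eta)v}\dd\eta\dd\xi,
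\]
so that the quadrant becomes $\{0\leq\eta\leq\xi\}$. Let $\mathcal D$ be the
space of smooth functions on this closed set that vanish for $\xi$ outside a
compact subset of $(0,\infty)$. For $a\in\mathcal D$ put
$\Lambda(a)=\langle\check a,F\rangle$, using any compactly supported
extension with $\check a\in L^1L^2$, for example a smooth one. Put
\[
 a^\flat(\xi)=a(\xi,0)-\bigl(P_\xi a(\xi,\cdot)\bigr)(0).
\]

\emph{Step 1: $\Lambda(a)$ depends only on $a^\flat$.}
Let $a=\theta(\xi)\eta^le^{-i\bar\gamma\eta}$ with
$\eta^le^{-i\bar\gamma\eta}\in\mathcal N$. Then
\[
 \overline{\Lambda(a)}=(-i\partial_s)^l\Big|_{s=\gamma}\
 \frac1{2\pi}\int_{\Im v=|\gamma|+1}F(v+s,v)\,
 \overline{\check\theta(\bar v)}\dd v.
\]
For $F\in H^2(\C_+^2)$ this is Plancherel's theorem. The general case follows
by applying it to $\zeta(\delta u)F$. By (a) the right side is zero. Hence
$\Lambda(a)=0$ whenever $a(\xi,\cdot)\in\mathcal N$ for all $\xi$.

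Next suppose that $P_\xi a(\xi,\cdot)=0$ and $a(\xi,0)=0$ for all $\xi$, and
extend $a$ by zero. The second condition gives $(1+|u|)\check a\in L^2$, so
$\check a\in L^1L^2$. The first says that
$\int_0^\xi a(\xi,\eta)e^{i\eta s}\dd\eta$ is divisible by $q(s)$. By the
Paley--Wiener theorem, $\check a=q(u-v)\check b$, where $b$ is bounded and
compactly supported in the quadrant. So $\Lambda(a)=0$ by the extended form
of (b). Every $a$ with $a^\flat=0$ is the sum of $P_\xi a$ and $a-P_\xi a$,
which are of these two types.

\emph{Step 2: $\Lambda(a)=\ell(a^\flat)$.}
The pairing in the definition of $\ell(\theta)$ is $\Lambda(a_R)$, where
$a_R=\varrho(R\eta)\theta(\xi-\eta)$. As $R\to\infty$, we have
$a_R^\flat\to\theta$ with all derivatives, and the supports stay in a compact
subinterval of $(0,\infty)$. For a fixed large $R_0$, the function
$a_0=\varrho(R_0\eta)$ satisfies $a_0^\flat\neq0$ on that interval. By Step~1,
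\[
 \Lambda(a_R)=\Lambda(a_R^\flat a_0/a_0^\flat)
 \longrightarrow\Lambda(\theta a_0/a_0^\flat).
\]
The limit equals $\Lambda(a)$ for every $a$ with $a^\flat=\theta$.

\emph{Step 3: proof of \eqref{eq:transfer}.}
Put $g_0(v)=((\zeta(v)-1)/v)^d$. Since $g-g_0=O(|v|^{-d-1})$, the extended
form of (b) allows us to replace $g$ by $g_0$. The Fourier transforms of
$\zeta$ and $(\zeta-1)/v$ are compactly supported in $[0,\infty)$ and smooth
there. The same is therefore true of $1-(-v)^dg_0$ and of $v^lg_0$, $l<d$.
It follows that
\[
 \check\theta(u)\bigl(1-q(u-v)g_0(v)\bigr)=\check a(u,v),
\]
where $a\in\mathcal D$ is extended by zero and vanishes near $\eta=0$. Set
$u=v+s$ and take Fourier transforms in $v$. This shows that
\[
 \int_0^\xi a(\xi,\eta)e^{i\eta s}\dd\eta-\theta(\xi)e^{i\xi s}
\]
is divisible by $q(s)$. Thus
$P_\xi a(\xi,\cdot)=\theta(\xi)K_\xi(\cdot,\xi)$ and
$a^\flat=-\alpha_q\theta$. Step~2 completes the proof.
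\end{proof}

\section{Wave packets in the wandering spaces}\label{sec:packets}

Fix a compact subset $K$ of the disjoint union of the $x$-sheets. Constants
may now depend on $K$. On each sheet put
\[
 t=\eps/N,\qquad t'=\sigma^2/t.
\]
Let $x_1$ be a point whose coordinate $X_1$ lies in $K$. The roots are
holomorphic on a disc $|x-x_1|\leq c\eps$. We sort them into three classes.

If $\beta=0$, a root is \emph{active} if it is unimodular with increasing
argument, and \emph{passive} otherwise. For active roots put $t_j=t'=1/N$.

If $\beta>0$, let $\kappa$ be the exponent of the sheet and put
$a=2\beta\kappa-1$. Then $t=\eps^{1+\kappa}$ and $t'=\eps^{a+\kappa}$. By the
minimality of $\beta$, an ascending root with $\kappa_j\geq\kappa$ has
$a_j\geq a$, and equality forces $\kappa_j=\kappa$. Call such a root
\emph{active} if $a_j=a$ and \emph{faint} if $a_j>a$, and put
$t_j=\eps^{a_j}/N$. All other roots are \emph{passive}.

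Thus $t_j=t'$ for active roots and $t_j=o(t')$ for faint ones. Each
non-passive root $w_j=e^{iy_j}$ satisfies
\begin{equation}\label{eq:nonpassive}
 |\Im y_j(x_1)|\lesssim t_j,\qquad
 |y_j'(x)|\lesssim t_j/t\quad(|x-x_1|\leq c\eps).
\end{equation}
For a sufficiently small $\eta_0>0$, each passive root satisfies
\begin{equation}\label{eq:passive}
 |\omega_j^*(x)|\leq1\qquad\text{if }\Im x\geq0\text{ and }
 |x-x_1|\leq\rho:=N^{\eta_0}t.
\end{equation}
For $\beta>0$ this follows from \eqref{eq:sharp}, since a passive ascending
root has $\delta_j\asymp\eps^{1+\kappa_j}\gg\rho$. For $\beta=0$ it holds
because either $|\omega_j|<1$ on the sheet, or $\omega_j$ is unimodular with
decreasing argument.

On a fixed compact neighbourhood of $K$, let $b_x=b_{\calJ,x}$, where $\calJ$
is the set of passive roots. This is unambiguous for large $N$, since the
pieces from different sheets are then disjoint. On the rest of the circle let
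$b_x$ be the Blaschke product of all roots in $\D$. Define the isometry
$\iota:L^2(\T)\to L^2(\T^2)$ and the contraction $V$ by
\[
 (\iota k)(e^{ix},w)=k(e^{ix})b_x(w),\qquad V=P_{\calM}\iota.
\]
Since $p/b_x$ is a polynomial in $w$,
\begin{equation}\label{eq:Vstar}
 V^*f=\pi_N\,Gf\quad(f\in\calM),\qquad \pi_N(x)=(p/b_x)(e^{ix},0).
\end{equation}
In particular $V$ maps into $E_w$. Near $K$, \eqref{eq:factor} shows that
$|\pi_N|\asymp1$ and that the functions $\pi_N$ are equicontinuous in $X$.
Elsewhere $|\pi_N|=\mathfrak M(p(e^{ix},\cdot))\asymp1$. By
Lemma~\ref{lem:G}, $V^*$ is bounded below on $E_w$, uniformly in $N$.

Put
\[
 W_j=e^{i\Re y_j(x_1)+t_j},\qquad
 \calR(x,w)=\prod_{j\notin\calJ}\frac{w-w_j(x)}{w-W_j}.
\]
For $x=x_1+tu$ with $|x-x_1|\leq\rho$ and $w\in\T$, \eqref{eq:nonpassive}
gives
\begin{equation}\label{eq:R}
 \Bigl|\frac{w-w_j(x)}{w-W_j}-1\Bigr|\lesssim(1+|u|)\frac{t_j}{|w-W_j|}.
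\end{equation}
The function $t_j/|w-W_j|$ is at most one and has $L^2(\T)$-norm
$O(t_j^{1/2})$.

\begin{lemma}[Approximate wandering vectors]\label{lem:quasi}
Let $k=k_{x_1,t,\theta}$ and
$e=\mathbf 1_{\{|x-x_1|\leq\rho\}}\,k\,b_x\,(1-\calR)$. Uniformly for
$X_1\in K$ and $\theta$ in a bounded subset of $C_c^\infty(0,\infty)$,
\[
 \operatorname{dist}(\iota k-e,z\calM)=O(N^{-\infty}),\qquad
 \|Vk-\iota k\|^2\lesssim t'.
\]
\end{lemma}

\begin{proof}
Fix $L$, put $r=1-N^{-L}$, and let
\[
 \Omega(x,w)=\frac{\mathbf 1_{\{|x-x_1|\leq\rho\}}\,k(e^{ix})}
 {\lambda_{\calJ}(x)\prod_{j\in\calJ}(1-r\omega_j^*(x)w)
 \prod_{j\notin\calJ}(w-W_j)}.
\]
This function is analytic in $w\in\overline\D$. By \eqref{eq:passive}, for
$w\in\T$ it continues holomorphically from $[x_1-\rho,x_1+\rho]$ to the upper
half-disc, where its denominator is bounded below by a power of $N$. By
\eqref{eq:packet} it is $O(N^{-\infty})$ on the semicircle. Moving the contour
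there shows that its $l$th Fourier coefficient in $z$ is
$O(N^{-\infty})/(1+|l|)$ for $l\leq0$. Hence $p\Omega$ is within
$O(N^{-\infty})$ of $pzH^2(\D^2)\subset z\calM$.

By \eqref{eq:factor},
\[
 p\Omega=\mathbf 1_{\{|x-x_1|\leq\rho\}}\,k\,b_x\calR
 \prod_{j\in\calJ}\frac{1-\omega_j^*w}{1-r\omega_j^*w}.
\]
Each factor of the last product is bounded by $2$ and is within
$O(N^{-L/2})$ of $1$ in $L^2(\T)$. Also $k=O(N^{-\infty})$ outside the
interval. Thus $\|\iota k-e-p\Omega\|\lesssim N^{-L/2}$. As $L$ is arbitrary,
the first assertion follows. The second follows from the first, because
\eqref{eq:packet} and \eqref{eq:R} give $\|e\|^2\lesssim t'$.
\end{proof}

We now group the active roots. The difference of two roots is a Puiseux
series if $\beta>0$, and is independent of $N$ if $\beta=0$. So either it is
$O(t')$ on compact subsets of the sheet, or its ratio to $t'$ tends to
infinity there. A root within $O(t')$ of an active root is itself active: for
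$\beta>0$ the two expansions agree up to $O(s^{a+\kappa})$. Hence the active
roots split into \emph{clusters} of diameter $O(t')$, each at distance
$\gg t'$ from all other roots.

For each cluster $\cc$ choose a member $e^{iy_\cc}$, and put
$\varphi_\cc=\Re y_\cc$ on the real axis. Inverting the series in
\eqref{eq:branch} replaces $(a,\kappa)$ by $(1/a,\kappa/a)$ and preserves the
index. Thus the inverse of $y_\cc$ is an active root over a $y$-sheet on which
the roles of $t$ and $t'$ are exchanged. For $\beta=0$ the same follows from
the choice of $\Sigma$. In sheet coordinates $\varphi_\cc$ becomes an
increasing function $\Phi_\cc^N$. It converges in $C^1$ on compact sets to
\[
 \Phi_\cc(X)=\varsigma c_1|X|^a\quad(\beta>0),\qquad
 \Phi_\cc=\varphi_\cc\quad(\beta=0).
\]
Define $b'_y$, $\iota'$ and $U=P_{\calM}\iota':L^2(\T)\to E_z$ as above with
the variables exchanged, using a compact set whose interior contains every
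$\Phi_\cc(K)$.

Fix $X_1\in K$, and magnify the cluster by
\begin{equation}\label{eq:blowup}
 x=x_1+tu,\qquad y=\varphi_\cc(x_1)+t_\cc v,\qquad
 t_\cc=\varphi_\cc'(x_1)t=(\Phi_\cc^N)'(X_1)\,t'.
\end{equation}
The roots in $\cc$ become $v=u-\gamma_j+o(1)$, locally uniformly in $u\in\C$.
Here $\gamma_j=0$ if $\beta=0$, and $\gamma_j$ is a constant multiple of
$|X_1|^{1+\kappa}$ if $\beta>0$. Put
\[
 q_\cc(s)=\prod_{j\in\cc}(s-\gamma_j),\qquad
 \alpha_{\cc,X_1}=\alpha_{q_\cc}.
\]
Every other linear factor of $p(e^{ix},\cdot)$ equals its value at $u=v=0$
times $1+o(1)$. This has two consequences.

First, for suitable scalars $C_N$ we have $C_Np\to q_\cc(u-v)$ locally
uniformly on $\C^2$. Since $p$ is a polynomial of fixed bidegree in
$(e^{itu}-1)/t$ and $(e^{it_\cc v}-1)/t_\cc$, it follows that
\begin{equation}\label{eq:growth}
 |C_Np|\lesssim(1+|u|)^{d_1}(1+|v|)^{d_2}\qquad\text{on }\R^2.
\end{equation}
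Second, for fixed real $u$ and $v$, the numbers $b_x(w)$ and $b_y'(z)$ tend to
unimodular constants $b_\cc$ and $b_\cc'$, which are continuous in $X_1$.
Indeed, on $\T$ a Blaschke factor equals $\bar w(w-w_j)/\overline{(w-w_j)}$,
and the argument of a non-zero Puiseux series has a limit at the origin.

\begin{proposition}[Action on a packet]\label{prop:action}
Fix $\theta\in C_c^\infty(0,\infty)$. Put $h_{X_1}=\sum_\cc h_{X_1,\cc}$,
where $\cc$ runs over the clusters on the sheet of $X_1$ and
\[
 h_{X_1,\cc}=-b_\cc\overline{b'_\cc}\;\Phi_\cc'(X_1)^{1/2}\,
 k_{\varphi_\cc(x_1),\,t_\cc,\,\theta\alpha_{\cc,X_1}}.
\]
Then $\|\sigma^{-1}\Gamma^*Vk_{x_1,t,\theta}-\iota'h_{X_1}\|$ is bounded
uniformly on $K$, and it tends to zero for every $X_1\in K$.
\end{proposition}

\begin{proof}
Write $k=k_{x_1,t,\theta}$, and let $f=f_N\in E_z$ be unit vectors. Since
$f\in\calM$ and $f\perp z\calM$, Lemma~\ref{lem:quasi} gives
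\[
 \langle\Gamma^*Vk,f\rangle=\langle\iota k,f\rangle
 =\langle e,f\rangle+O(N^{-\infty}).
\]
By \eqref{eq:slice}, \eqref{eq:packet} and \eqref{eq:R},
\[
 |\langle e,f\rangle|\leq\int_\T\|e(z,\cdot)\|_2\dd m(z)
 \lesssim(tt')^{1/2}=\sigma.
\]
This proves boundedness. Lemma~\ref{lem:quasi}, with the variables exchanged,
gives $\|Uh_{X_1}-\iota'h_{X_1}\|\to0$. It remains to show that every sequence
$N\to\infty$ has a subsequence along which
$\sigma^{-1}\langle e,f\rangle-\langle Uh_{X_1},f\rangle\to0$.

\emph{The limit of $f$.}
In the coordinates \eqref{eq:blowup}, the functions
$t_\cc^{1/2}f\,\mathbf 1_{\{|v|<\pi/t_\cc\}}$ are bounded in $L^\infty L^2$,
by \eqref{eq:slice}. Pass to a subsequence on which they converge weak-$*$ to
$F_\cc$, for every $\cc$. Testing against Poisson kernels shows that
$t_\cc^{1/2}f$ converges to the Poisson integral of $F_\cc$, locally uniformly
on $\C_+^2$. Since $f/p$ is holomorphic on $\D^2$, Hurwitz's theorem gives
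condition (a) of Lemma~\ref{lem:model} for $q_\cc$.

If $\Xi$ is as in condition (b), its periodization $\Xi_N$ in $(x,y)$ belongs
to $zH^2(\D^2)$. Hence $\langle C_Np\,\Xi_N,f\rangle=0$. Unfolding the
periodization and using \eqref{eq:growth}, we get
$\langle q_\cc\Xi,F_\cc\rangle=0$. So Lemma~\ref{lem:model} applies to
$F_\cc$. Let $\ell_\cc$ be its functional.

\emph{The limit of $\sigma^{-1}\langle e,f\rangle$.}
Let $\calR_\cc$ be the product of the factors of $\calR$ belonging to $\cc$.
Expand $\calR$ in the differences estimated in \eqref{eq:R}. A term involving
a faint root, or two different clusters, has $L^2(\T)$-norm
$o(t'^{1/2})(1+|u|)^{d_2}$. We may therefore replace $1-\calR$ by
$\sum_\cc(1-\calR_\cc)$, with an error $o(\sigma)$ in $\langle e,f\rangle$.

In the coordinates \eqref{eq:blowup}, $\calR_\cc\to q_\cc(u-v)g(v)$, with $g$
as in Lemma~\ref{lem:model}. Also
$|1-\calR_\cc|\lesssim(1+|u|)^{d_2}/(1+|v|)$ on the domain of integration.
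Hence $t^{1/2}kb_x(1-\calR_\cc)$, restricted to that domain, converges in
$L^1L^2$ to $b_\cc\check\theta(u)(1-q_\cc g)$. Since
$(tt_\cc)^{1/2}/\sigma\to\Phi_\cc'(X_1)^{1/2}$, \eqref{eq:transfer} yields
\begin{equation}\label{eq:lim1}
 \sigma^{-1}\langle e,f\rangle\longrightarrow
 -\sum_\cc b_\cc\,\Phi_\cc'(X_1)^{1/2}\,\ell_\cc(\theta\alpha_{\cc,X_1}).
\end{equation}

\emph{Identification of $\ell_\cc$.}
Let $h=k_{\varphi_\cc(x_1),t_\cc,\theta_1}$ for a fixed profile $\theta_1$.
Both $Uh$ and $f$ lie in $E_z$. Averaging \eqref{eq:slice} gives, for every
$R$,
\[
 \langle Uh,f\rangle=\frac1{2\pi}\int_\R R^{-1}\check\varrho(u/R)\,
 \langle(Uh)(e^{ix},\cdot),f(e^{ix},\cdot)\rangle\dd u.
\]
By Lemma~\ref{lem:quasi}, $\|Uh-\iota'h\|^2\lesssim t$. So the function
$u\mapsto\|(Uh-\iota'h)(e^{ix},\cdot)\|_2$ has $L^2$-norm $O(1)$ on each
period. For large $N$, replacing $Uh$ by $\iota'h$ therefore changes the
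integral by $O(R^{-1/2})$. After this replacement the integral tends to
$b_\cc'\langle R^{-1}\check\varrho(u/R)\check\theta_1(v),F_\cc\rangle$.
Letting $R\to\infty$, we obtain
\[
 \langle Uh,f\rangle\longrightarrow b_\cc'\,\ell_\cc(\theta_1).
\]
With $\theta_1=\theta\alpha_{\cc,X_1}$, this shows that
$\langle Uh_{X_1},f\rangle$ also has the limit \eqref{eq:lim1}.
\end{proof}

\section{The Weyl law}\label{sec:weyl}

Let $\chi$ be continuous with compact support $K$ in the union of the
$x$-sheets, let $\theta\in C_c^\infty(0,\infty)$, and assume
$0\leq\chi,\theta\leq1$. Let $\Theta_t$ be the Fourier multiplier
$z^l\mapsto\theta(tl)z^l$. Define operators on $L^2(\T)$ by
\begin{align*}
 \Pi g&=\sum_{\text{sheets}}\Theta_t(\chi g)
 =\sum_{\text{sheets}}\int\chi(X)\,t^{-1/2}k_{x,t,\theta}\;g(e^{ix})\dd m,\\
 T_Ng&=\sum_{\text{sheets}}\int\chi(X)\,t^{-1/2}h_X\;g(e^{ix})\dd m.
\end{align*}
For large $N$, the pieces of $\chi$ on different sheets have disjoint
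supports, and multipliers of different scales have disjoint frequency
supports. Hence $\Pi\Pi^*=\sum\Theta_t\chi^2\Theta_t\leq I$. Since
$t^{-1}\dd m=N\dd X/2\pi$, Proposition~\ref{prop:action} and dominated
convergence give
\begin{equation}\label{eq:HS}
 \|\sigma^{-1}\Gamma^*V\Pi-\iota'T_N\|_{\HS}^2=o(N).
\end{equation}

\begin{lemma}[Localization]\label{lem:local}
Let $\eta>0$, and put $Z=I-V\Pi\Pi^*V^*$ on $E_w$. If $\chi$ and $\theta$
equal one on sufficiently large compact sets, then
$\Delta(\sigma^{-1}Z\Gamma)\leq\eta N$ for all large $N$.
\end{lemma}

\begin{proof}
Let $S_1$ and $S_2$ be the synthesis operators of $\calF_R$ and
$\calF\setminus\calF_R$. Up to rank one,
\[
 Z\Gamma=ZJS_1S_1^*G_0+ZJS_2S_2^*G_0.
\]
Since $\|Z\|\leq1$, Proposition~\ref{prop:frame} makes
$\limsup N^{-1}\Delta(\sigma^{-1}ZJS_2S_2^*G_0)$ as small as we wish, by a
choice of $R$ independent of $\chi$ and $\theta$. Fix this $R$.

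Each $k\in\calF_R$ is a packet at the scale of its sheet, with profile in a
fixed bounded set. Take $\theta=1$ on the supports of these profiles, and
$\chi=1$ on a neighbourhood of the possible centres $x$. Then, uniformly in
$k\in\calF_R$,
\[
 \Pi\Pi^*k=k+o(1),\qquad V^*Vk=k+o(1),\qquad V^*Jk=\pi_N(x)k+o(1).
\]
These follow from \eqref{eq:packet}, Lemma~\ref{lem:quasi} and
\eqref{eq:Vstar}. As $V^*$ is bounded below on $E_w$, we get
$Jk=\pi_N(x)Vk+o(1)$, and therefore $ZJk=o(1)$. Thus
$\|ZJS_1\|_{\HS}^2=o(N)$. By \eqref{eq:upper}, for every $\eta'>0$ the
operator $\sigma^{-1}G_0$ is the sum of an operator of rank at most $\eta'N$
and an operator whose norm is bounded independently of $N$. Hence
$\Delta(\sigma^{-1}ZJS_1S_1^*G_0)=o(N)$, and \eqref{eq:Delta} finishes the
proof.
\end{proof}

For $X$ in an $x$-sheet and $\xi>0$, put
\[
 \mathcal A(X,\xi)=\Bigl(\sum_\cc\Phi_\cc'(X)\,
 |\alpha_{\cc,X}(\xi)|^2\Bigr)^{1/2},
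\]
the sum being over the clusters on that sheet. This continuous function is
not identically zero, by Section~\ref{sec:model}. We say that the clusters
\emph{do not overlap} if the ranges of all the maps $\Phi_\cc$ are pairwise
disjoint in the disjoint union of the $y$-sheets.

\begin{lemma}[Convergence of moments]\label{lem:moments}
The operators $T_N$ are uniformly bounded, and
\[
 M_l=\lim_{N\to\infty}N^{-1}\operatorname{tr}(T_N^*T_N)^l
\]
exists for every $l\geq1$. If $\chi\theta\mathcal A\not\equiv0$, then $M_2>0$.
If the clusters do not overlap, then
$M_l=\frac1{2\pi}\iint(\chi\theta\mathcal A)^{2l}\dd X\dd\xi$.
\end{lemma}

\begin{proof}
After a unitary rescaling, $T_N^*T_N$ has kernel
$N\chi(X)\chi(X')\langle h_{X'},h_X\rangle$ with respect to $\dd X'/2\pi$.
Consider one term $\langle h_{X,\cc},h_{X',\cc'}\rangle$. If $\cc$ and $\cc'$
map to different $y$-sheets, it is $O(N^{-\infty})$. Indeed, either the
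frequency supports are disjoint, or the scales agree and the centres are at
distance $\gtrsim Nt'$. If they map to the same $y$-sheet, put
\[
 u=N\bigl(\Phi_{\cc'}^N(X')-\Phi_\cc^N(X)\bigr).
\]
Up to factors continuous in $X$ and $X'$, the term is
\begin{equation}\label{eq:gram}
 (t_\cc t_{\cc'})^{1/2}\sum_j(\theta\alpha_{\cc,X})(t_\cc j)\,
 \overline{(\theta\alpha_{\cc',X'})(t_{\cc'}j)}\;e^{ijt'u}.
\end{equation}
Summation by parts shows that this is $O((1+|u|)^{-2})$. Being a Riemann sum,
it has a limit whenever $X$ and $X'$ converge and $u$ converges in
$[-\infty,\infty]$. Schur's test gives the uniform bound for $T_N$.

Up to $o(1)$, the normalized trace is a finite sum of integrals
\[
 \frac{N^{l-1}}{(2\pi)^l}\int\prod_{j=1}^l\chi(X_j)^2\,
 \langle h_{X_j,\cc_j},h_{X_{j+1},\cc_j'}\rangle\dd X_1\cdots\mathrm dX_l,
 \qquad X_{l+1}=X_1,
\]
in which $\cc_j$ and $\cc_j'$ map to the same $y$-sheet. Put
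$u_j=N(\Phi^N_{\cc_j'}(X_{j+1})-\Phi^N_{\cc_j}(X_j))$, and use
$u_1,\ldots,u_{l-1}$ as variables in place of $X_2,\ldots,X_l$. The Jacobian
absorbs $N^{l-1}$, and the new integrand is dominated by a constant times
$\mathbf 1_K(X_1)\prod_{j<l}(1+|u_j|)^{-2}$.

Fix $X_1,u_1,\ldots,u_{l-1}$. Either the integrand vanishes for all large
$N$, or each $X_j$ converges to a point of its sheet. In the second case,
$C^1$ convergence of the maps $\Phi^N_\cc$ shows that $u_l$ differs by a
convergent quantity from its value at $u_1=\cdots=u_{l-1}=0$. That value is
\[
 \frac1{t'}\Bigl(\varphi_{\cc_l'}-\varphi_{\cc_l}\circ
 \varphi_{\cc_{l-1}'}^{-1}\circ\varphi_{\cc_{l-1}}\circ\cdots\circ
 \varphi_{\cc_1'}^{-1}\circ\varphi_{\cc_1}\Bigr)(x_1).
\]
For $\beta=0$ this is $N$ times a constant. For $\beta>0$ it is a power of $N$
times a fixed real Puiseux series evaluated at $N^{-1/\kappa}|X_1|$. In both
cases it has a limit in $[-\infty,\infty]$. So the integrand converges
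pointwise, and $M_l$ exists by dominated convergence.

Different clusters over the same point are at distance $\gg t'$. Hence
\eqref{eq:gram} gives
\begin{equation}\label{eq:diag}
 \langle h_X,h_{X+u/N}\rangle\longrightarrow
 \int\theta(\xi)^2\mathcal A(X,\xi)^2e^{i\xi u}\dd\xi.
\end{equation}
Fatou's lemma, applied to $N^{-1}\|T_N^*T_N\|_{\HS}^2$, now shows that
$M_2>0$ when $\chi\theta\mathcal A\not\equiv0$. If the clusters do not
overlap, only the terms with $\cc_j=\cc_j'$ for all $j$ survive. The formula
for $M_l$ then follows from \eqref{eq:diag} and Fourier inversion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
By Lemma~\ref{lem:moments}, the measures
$N^{-1}\sum_js_j(T_N)^2\delta_{s_j(T_N)^2}$ have a common compact support and
converge weakly. Therefore
\[
 n_\infty(s)=\lim_{N\to\infty}N^{-1}n(s;T_N)
\]
exists for all but countably many $s>0$. If $M_2>0$, it is positive for small
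$s$. Let $L^+$ and $L^-$ be the upper and lower limits of $s^\tau n(s;\Gamma)$
as $s\to0$. They are finite by \eqref{eq:upper}.

We use $n(s+s';A+B)\leq n(s;A)+n(s';B)$. Let $0<\eta<\min(s,1)$. Since
$\iota'$ is an isometry and $V\Pi$ is a contraction, \eqref{eq:HS} gives
\[
 n(s;T_N)\leq n((s-\eta)\sigma;\Gamma)+o(N).
\]
Choose $\chi$ and $\theta$ by Lemma~\ref{lem:local}, with $\eta^3$ in place
of $\eta$. Then \eqref{eq:Delta} and \eqref{eq:HS} give
\begin{align*}
 n((s+2\eta)\sigma;\Gamma)
 &\leq n(s+\eta;\sigma^{-1}\Pi^*V^*\Gamma)+\eta N\\
 &\leq n(s;T_N)+\eta N+o(N).
\end{align*}
Now $N=\sigma^{-\tau}$ runs through all large real numbers. Hence, for every
non-exceptional $s$,
\begin{equation}\label{eq:sandwich}
 (s+2\eta)^{-\tau}L^+-\eta\leq n_\infty(s)\leq(s-\eta)^{-\tau}L^-.
\end{equation}
Taking $s\in[1,1+\eta]$ and letting $\eta\to0$ gives $L^+=L^-$. The right-hand
inequality holds for every choice of $\chi$ and $\theta$. Applying it with
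$M_2>0$ and $s$ small gives $L^->0$. Thus $s_n(\Gamma)\sim Wn^{-1/\tau}$ with
$W^\tau=L^\pm$. Lemma~\ref{lem:three} gives the remaining assertions.
\end{proof}

\section{Explicit constants and examples}\label{sec:examples}

\begin{theorem}[The constant as a phase-space area]\label{thm:constant}
Suppose that $\tau>0$ and that the clusters do not overlap. Then
\begin{equation}\label{eq:area}
 W^\tau=\frac1{2\pi}\operatorname{area}\{(X,\xi):\mathcal A(X,\xi)>1\}.
\end{equation}
This applies in the following two cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\tau=1$, and let $y=\varphi_j(x)$ be the distinct increasing real
branches, with multiplicities $m_j$. If the projection $(z,w)\mapsto w$ is
injective on their union outside a finite set, then
\[
 W=\frac1{2\pi}\int_0^{2\pi}\Bigl(\sum_jm_j^2\varphi_j'(x)\Bigr)^{1/2}\dd x.
\]
\item Let $0<\tau<1$. Suppose that the extremal half-branches have
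multiplicity one, and that no two of them share the pair
$(e^{ix_0},\varsigma)$ or the pair $(e^{iy_0},\varsigma)$. Then, in the
notation of \eqref{eq:branch},
\[
 W^\tau=\frac1{4\pi}\,\mathrm B\Bigl(\frac\tau2,\frac{1-\tau}2\Bigr)
 \sum_{\text{extremal}}\frac{(ac_1)^{1-\tau/2}c_2^{\tau-1}}{\kappa}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:moments},
$2\pi n_\infty(s)=\operatorname{area}\{\chi\theta\mathcal A>s\}$ for all but
countably many $s$. In \eqref{eq:sandwich}, let $\chi$ and $\theta$ increase
to one along a sequence, and then let $\eta\to0$. We get
$\operatorname{area}\{\mathcal A>s\}=2\pi W^\tau s^{-\tau}$ on a dense set of
$s$, hence for all $s$. This proves \eqref{eq:area}.

In case (i), \eqref{eq:alpha} gives
$\mathcal A=\xi^{-1}(\sum_jm_j^2\varphi_j')^{1/2}$, and the formula follows.

In case (ii), each sheet carries one cluster, consisting of one root. Taking
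$X>0$, we have $\Phi'=ac_1X^{a-1}$ and $q_\cc(s)=s\pm i\delta$, where
$\delta=c_2X^{1+\kappa}/(ac_1)$. By \eqref{eq:alpha}, the area over this sheet
is $\int_0^\infty\delta^{-1}\operatorname{arsinh}(\delta\sqrt{\Phi'})\dd X$.
The substitution $r=\delta\sqrt{\Phi'}=c_2(ac_1)^{-1/2}X^{\kappa/\tau}$ turns
it into
\[
 (ac_1)^{1-\tau/2}c_2^{\tau-1}\,\frac\tau\kappa
 \int_0^\infty\frac{\operatorname{arsinh}r}{r^{1+\tau}}\dd r.
\]
Integration by parts shows that the last integral is
$\frac1{2\tau}\mathrm B(\frac\tau2,\frac{1-\tau}2)$.
\end{proof}

\begin{example}[Three kinds of line]\label{ex:lines}
For $p=(z-w)^d$, Theorem~\ref{thm:constant}(i) gives $W=d$. This agrees with
the exact values $d/(n+d)$ in \cite{LZ}.

The line $2w=1+z$ meets $\T^2$ only at $(1,1)$, where
$y=x/2+ix^2/8+O(x^4)$. Both half-branches have $a=\kappa=1$, $c_1=\frac12$ and
$c_2=\frac18$. Hence $\tau=\frac12$, and Theorem~\ref{thm:constant}(ii) gives
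\eqref{eq:example}.

The line $1+z+w=0$ meets $\T^2$ at two points, and at both of them
$\mathrm dy/\mathrm dx=-z/w$ is not real. So $\tau=0$, and the core operator
lies in every Schatten class.
\end{example}

\begin{example}[Every rational threshold]\label{ex:rational}
Let $1\leq k<l$ be integers. Put $u=\tan(x/2)=i(1-z)/(1+z)$ and
$v=\tan(y/2)=i(1-w)/(1+w)$, and consider the polynomial
\[
 p=(1+z)^l(1+w)^k\bigl((v-u)^k-iu^l\bigr).
\]
Its zeros on $\T^2$ are $(1,1)$ and $(-1,-1)$. At the second point
$v^k\sim iu^l$, so no half-branch has a real leading coefficient. At the
first, $v=u+\gamma|u|^{l/k}$ with $\gamma^k=\pm i$. All these half-branches
are ascending, with $a=1$ and $\kappa=l/k-1$. Therefore $\tau(p)=1-k/l$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:trace}]
By \eqref{eq:tau}, $\tau$ is a rational number in $[0,1]$, so
Theorem~\ref{thm:main} gives $C_{\calM}\in\Sr_{1,\infty}$.
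Examples~\ref{ex:lines} and~\ref{ex:rational} realize all these values.

The core is of trace class exactly when $\tau<1$, that is, when no ascending
half-branch is real. One-variable factors do not affect the set
$\mathcal Z=\overline{Z(p)\cap\D^2}\cap\T^2$, so we discard them. Choose a
finite set $\Sigma$ as in the definition of the sheets for $\beta=0$; this is
possible for every $p$. Only finitely many points of $Z(p)\cap\T^2$ lie over
$\Sigma$. Near any other such point, $Z(p)$ is a graph $y=\varphi(x)$, where
$\varphi$ is real on the real axis and $\varphi'\neq0$. There
$\Im\varphi(x)$ has the sign of $\varphi'\Im x$. So the point lies in
$\mathcal Z$ if and only if $\varphi'>0$. It follows that $\mathcal Z$ is
infinite exactly when a real ascending half-branch exists.
\end{proof}

\end{document}
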